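# Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$ in almost all short intervals

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Call an integer $d$ *admissible* if it is positive, odd and square-free. Then $\chi_{8d}=\left(\frac{8d}{\cdot}\right)$ is an even primitive character of conductor $8d$, and Chowla's conjecture [3] predicts that $L(\frac12,\chi_{8d})\ne0$. Soundararajan [16] proved this for at least $\frac78$ of the admissible $d\le X$, using a mollifier. Under the Riemann Hypothesis for Dirichlet $L$-functions, the one-level density of Özlük and Snyder [14] gives the proportion $\frac{15}{16}$ for fundamental discriminants. Katz and Sarnak improved this to $(19-\cot\frac14)/16=0.9427\ldots$ (see [16, §1] and [8, Appendix A]).

That hypothesis has recently been proved by Alpöge, with Claude. The proof has been formalized in Lean, and written accounts are given in [1] and [12, Theorem 1.1]. We use it in the following form.

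**(RH)** *Every zero of every Dirichlet $L$-function in the strip $0<\mathrm{Re}(s)<1$ has real part $\frac12$.*

The Katz–Sarnak constant is therefore the best in the literature. A reader who prefers not to rely on so recent a theorem may read our results as conditional on (RH). Over function fields the proportion is now known to be one [10], [15].

These theorems count all $d\le X$ together. They do not exclude, for example, that $5\%$ of $[X,2X]$ is covered by intervals of length $X^{1/10}$ in which every central value vanishes. We prove a local form of the nonvanishing theorem, valid for intervals of any length that tends to infinity.

For a finite set $\mathcal A$ of integers, let $\mathcal N(\mathcal A)$ be the number of admissible $d\in\mathcal A$, and let $\mathcal N^*(\mathcal A)$ be the number of these with $L(\frac12,\chi_{8d})\ne0$. Put

$$\kappa(\sigma)=\frac54-\frac1{2\sigma^*},\qquad 
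\sigma^*=\begin{cases}\sigma&(0<\sigma\le1),\\[4pt] 2-\sigma+\dfrac{8}{1+\cot\frac{\sigma-1}4}&(1<\sigma\le2).\end{cases}$$

THEOREM 1. *Fix $0\le\theta\le1$ and $\varepsilon>0$, and put $\sigma=\max(\frac6{11},\frac{1+\theta}2,2\theta)$. Let $h=h(X)$ be an integer with $X^\theta\le h\le X$ and $h\to\infty$. Then for all but $o(X)$ integers $x\in[X,2X]$,*

$$\mathcal N^*\big((x,x+h]\big)\ge(\kappa(\sigma)-\varepsilon)\frac4{\pi^2}h.$$

*In particular, however slowly $h$ tends to infinity, at least $\frac13-\varepsilon$ of the admissible $d$ in almost every interval of length $h$ satisfy $L(\frac12,\chi_{8d})\neq0$.*

Almost every such interval contains $(4/\pi^2+o(1))h$ admissible integers, so $\kappa(\sigma)$ is a proportion. Some values are:

| $\theta$ | $0$ | $\frac13$ | $\frac12$ | $0.71$ | $1$ |
|---|---|---|---|---|---|
| proportion | $\frac13$ | $\frac12$ | $\frac34$ | $0.877\ldots$ | $0.9427\ldots$ |

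Thus the proportion $\frac78$ already holds in almost all intervals of length $X^{0.71}$. Letting $\theta\to1$ and averaging over $x$ recovers the Katz–Sarnak bound. The range of $h$ is best possible, since for fixed $h$ a positive proportion of the intervals contain no admissible integer.

The proportions fall short of the conjectured value $1$, and for $h\asymp X$ we do not raise the known constant. What is new is the localization.

With a weaker constant, the interval may be replaced by any set of shifts.

THEOREM 2. *Fix $0\le\theta\le1$ and $\varepsilon>0$. Let $\mathcal H=\mathcal H(X)$ be any set of integers in $[0,X]$ with $|\mathcal H|\ge X^\theta$ and $|\mathcal H|\to\infty$. Then for all but $o(X)$ integers $x\in[X,2X]$,*

$$\mathcal N^*(x+\mathcal H)\ge\Big(\frac54-\frac1{1+\theta}\Big)\mathcal N(x+\mathcal H)-\varepsilon|\mathcal H|.$$

The range of $h$ in Theorem 1 is that of the theorem of Matomäki and Radziwiłł [13] on multiplicative functions. Here no multiplicativity in $d$ is available, and we use shifted correlations instead. Lester and Radziwiłł [11] used such correlations in very short intervals to study the signs of coefficients of half-integral weight forms. We know of no earlier nonvanishing result for $L(\frac12,\chi_{8d})$ in intervals this short.

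We now outline the proof. Fix $Y\ge3$ and put $Q=2\prod_{2<p\le Y}p^2$. Let $w(d)=1$ if $d$ is odd and not divisible by $p^2$ for any $p\le Y$, and let $w(d)=0$ otherwise. Then $w$ has period $Q$ and mean value $\rho\ge4/\pi^2$.

A *test function* is a real, even, smooth function of compact support. For a test function $\psi$ and any integer $d$, set

$$P(d)=P(d;\psi)=\frac2{\log X}\sum_{p>Y}\frac{\log p}{\sqrt p}\Big(\frac{8d}p\Big)\psi\Big(\frac{\log p}{\log X}\Big).$$

Implied constants may depend on $Y$, on $\varepsilon$, and on the fixed smooth functions that occur. Let $z(d)=1$ if $d$ is admissible and $L(\frac12,\chi_{8d})=0$, and let $z(d)=0$ otherwise. The explicit formula gives a majorant for $z$.

PROPOSITION 1.1. (i) *Let $g$ be a test function with $\int g=1$, and let $\psi=g*g$. Uniformly for odd $0<d\le4X$,*

$$2z(d)\le\psi(0)-\tfrac12-P(d)+O\big((\log X)^{-1/2}\big).$$

(ii) *For every test function $\psi$, the sum of $P(d)^2$ over odd $0<d\le4X$ is $O(X)$.*

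It remains to show that the short averages of $P$ are almost always close to its mean, with the support of $\psi$ as large as possible. The three entries in the definition of $\sigma$ come from the next three propositions. The first is the main one.

PROPOSITION 1.2. *Let $\psi$ be supported in $(-\frac6{11},\frac6{11})$, and let $\Phi$ be smooth and supported in $[\frac12,4]$. For every $b$ and every $0<|l|\le X^{1/20}$,*

$$\sum_{d\equiv b\ (\mathrm{mod}\ Q)}P(d)P(d+l)\,\Phi\Big(\frac dX\Big)\ll X\Big(\frac{\log\log X}{\log X}\Big)^2.$$

*The constant depends on $\Phi$ only through bounds for its derivatives.*

For primes up to $X^{1/2-\varepsilon}$, Poisson summation in $d$ leaves only the zero frequency. Beyond that point the frequencies $r\ne0$ produce sums of $\left(\frac r{pq}\right)e(rl\bar p/q)$ over pairs of primes.

Without the Jacobi symbol, sums like these occur in Conrey's work [4] on zeros of $\zeta(s)$. We follow him in combining Vaughan's identity with the bounds of Deshouillers and Iwaniec [5]. The Jacobi symbol prevents us from placing $r$ inside the square in Cauchy's inequality, as is done there. We keep $r$ outside and use its average in the off-diagonal terms. In the Type I sums a second Poisson summation gives a Kloosterman sum that does not depend on $r$, and the sum over $r$ is then controlled by a Dirichlet $L$-function.

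For a set $\mathcal H$ of integers in $[0,X]$, put $S_{\mathcal H}(x)=\sum_{l\in\mathcal H}w(x+l)P(x+l)$.

PROPOSITION 1.3. *Let $\psi$ be supported in $[-\sigma,\sigma]$, where $\sigma\ge\frac12$, and let $h=|\mathcal H|$. Then*

$$\sum_{X\le x\le2X}S_{\mathcal H}(x)^2\ll X^{2\sigma}h+Xh^2\Big(\frac{\log\log X}{\log X}\Big)^2.$$

*If $\mathcal H$ consists of consecutive integers, the second term may be omitted.*

PROPOSITION 1.4. *Let $\psi$ be supported in $[-\sigma,\sigma]$, and let $X^{1/3}\le h\le X$. Let $U$ be real, smooth and supported in $(-\frac12,\frac32)$, and put $T(x)=\frac1h\sum_dw(d)P(d)U(\frac{d-x}h)$. Then*

$$\frac1X\int_X^{2X}\Big|T(x)+\rho\int_{\mathbb R}U\int_1^\infty\psi\Big|^2dx\ll\frac{X^{\sigma+\varepsilon}}{h^2}+\frac1{\log^2X}.$$

In Section 6 we choose $g$ and deduce both theorems. We also obtain the following bound for gaps.

COROLLARY 1.5. *Let $d_1<d_2<\cdots$ be the admissible integers with $L(\frac12,\chi_{8d})\ne0$. For every fixed $0\le\gamma<2$,*

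$$\sum_{d_n\le X}(d_{n+1}-d_n)^\gamma\ll X.$$

## 2. Preliminaries

We write $e(x)=e^{2\pi ix}$ and $\hat f(\xi)=\int f(u)e(-\xi u)\,du$. A bar denotes the inverse to the modulus in the denominator. For $V$ smooth and supported in $[\frac12,2]$, put $\|V\|=\max_{j\le2}\sup|V^{(j)}|$.

2.1. *Consequences of* (RH). Let $\chi$ be a character modulo $q$, and let $\mathrm{Re}(s)=\frac12+\varepsilon$. By (RH), both $L(s,\chi)$ and $L'(s,\chi)/L(s,\chi)$ are $O((q(2+|s|))^\varepsilon)$; see [7, §5.7]. Mellin inversion gives the first lemma at once.

LEMMA 2.1. *For $k\ne0$, real $t$ and $N\ge1$,*

$$\sum_{p>2}\Big(\frac kp\Big)p^{it}V\Big(\frac pN\Big)\log p=\mathbf 1_{k=\square}\int y^{it}V\Big(\frac yN\Big)dy+O\Big(\|V\|N^{1/2}\big(N|k|(2+|t|)\big)^\varepsilon\Big).$$

For odd $r>0$, let $\tau_k(r)=\sum_{a\bmod r}\left(\frac ar\right)e(ak/r)$. Put $Q'=4Q$. Let $\delta(n)=1$ if $|n|$ is a square times a divisor of $Q'$, and let $\delta(n)=0$ otherwise.

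LEMMA 2.2. *For $k\ne0$, $\nu\ge1$, $R\ge1$ and $(b,Q')=1$,*

$$\sum_{r\equiv b\ (\mathrm{mod}\ Q')}\Big(\frac\nu r\Big)\frac{\tau_k(r)}{\sqrt r}V\Big(\frac rR\Big)\ll\|V\|(|k|\nu R)^\varepsilon\big(R^{1/2}+\delta(k\nu)R\big).$$

*Proof.* By [16, Lemma 2.3], $\tau_k(r)$ is a unimodular factor depending on $r\bmod4$ times a multiplicative function $G_k(r)$. This function satisfies:

- $G_k(p)=\left(\frac kp\right)\sqrt p$ for $p\nmid k$;
- $G_k(p^j)=0$ for $j\ge\mathrm{ord}_p(k)+2$;
- $|G_k(p^j)|\le p^j$ always.

Detect the congruence by characters $\xi$ modulo $Q'$, and put $\chi(r)=\xi(r)\left(\frac{k\nu}r\right)$. Then

$$\sum_r\xi(r)\Big(\frac\nu r\Big)\frac{G_k(r)}{r^{1/2+s}}=\frac{L(s,\chi)}{L(2s,\chi^2)}\prod_{p\mid k}E_p(s),$$

where $|E_p(s)|\le\mathrm{ord}_p(k)+2$ for $\mathrm{Re}(s)\ge\frac12$. The character $\chi$ can be principal only if $\delta(k\nu)=1$. Apply Mellin inversion and move to the line $\mathrm{Re}(s)=\frac12+\varepsilon$. $\square$

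2.2. *Kloosterman sums and the large sieve.* For a prime $q\nmid a$ we use Weil's bound $|S(a,k;q)|\le2\sqrt q$. We also need the following case of [5, Theorem 12]; see also [2, Lemma 1]. In the notation of [5] it is the case $S=1$ and $N,R\le L$.

LEMMA 2.3. *Let $C,M,L\ge1$, and let $V_1$ be a fixed smooth function with compact support in $(0,\infty)$. For any complex numbers $b_{n,s}$,*

$$\sum_{1\le n,s\le L}b_{n,s}\sum_{\substack{c,m\\(c,sm)=1}}V_1\Big(\frac cC\Big)V_1\Big(\frac mM\Big)e\Big(\frac{n\,\overline{sm}}c\Big)\ll(CML)^\varepsilon\Big(\sum|b_{n,s}|^2\Big)^{1/2}\big(CML^2+C^2ML+M^2L^2\big)^{1/2}.$$

Consider the fractions $k/p$ with $p\le N$ and $0<k<p$, and let $x$ run over an interval of $O(X)$ integers. The large sieve [7, Theorem 7.7] says that the matrix $(e(kx/p))$ has squared norm $O(X+N^2)$. Expanding the Legendre symbol in additive characters gives

$$P(d)=\sum_p\sum_{0<k<p}\lambda_{p,k}\,e\Big(\frac{kd}p\Big),\qquad\lambda_{p,k}\ll\frac{\log p}{p\log X},\tag{2.1}$$

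where $p$ runs over the primes that occur in $P$.

2.3. *Poisson summation.* For a real Schwartz function $f$, put

$$\tilde f(\xi)=\mathrm{Re}\big((1+i)\hat f(\xi)\big)=\int(\cos2\pi\xi u+\sin2\pi\xi u)f(u)\,du.$$

As in [16, Lemma 2.6], Poisson summation modulo $2p$ gives, for an odd prime $p$,

$$\sum_{d\text{ odd}}\Big(\frac{8d}p\Big)f(d)=\frac1{2\sqrt p}\sum_{k\ne0}(-1)^k\Big(\frac kp\Big)\tilde f\Big(\frac k{2p}\Big).\tag{2.2}$$

## 3. Proof of Proposition 1.1

Let $\psi$ be a test function and put $\phi=\hat\psi$. Let $0<d\le4X$ be odd, with square-free part $d_0$. Apply the explicit formula [7, Theorem 5.12] to $L(s,\chi_{8d_0})$, whose nontrivial zeros are $\frac12+i\gamma$ with $\gamma$ real.

The squares of primes contribute $-\frac12\phi(0)$ up to an acceptable error, and higher powers contribute $O(1/\log X)$. Altering the terms at primes $p\le Y$ or $p\mid d$ costs $O((\log X)^{-1/2})$. Hence

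$$\sum_\gamma\phi\Big(\frac{\gamma\log X}{2\pi}\Big)=\frac{\log8d_0}{\log X}\psi(0)-\frac{\phi(0)}2-P(d;\psi)+O\big((\log X)^{-1/2}\big).\tag{3.1}$$

In case (i) we have $\phi=\hat g^2\ge0$, $\phi(0)=1$ and $\psi(0)>0$. The root number is $+1$, so a central zero has order at least two. The left side of (3.1) is thus at least $2z(d)$, and (i) follows.

For (ii), take a test function $g_1\ge0$ supported in $(-\frac18,\frac18)$ with $\int g_1=1$. Then $\hat g_1^2\ge\frac12$ on $[-1,1]$. Put

$$c_j=\max_{|x-j|\le1}|\phi(x)|,\qquad\phi_1(x)=2\sum_{j\in\mathbb Z}c_j\,\hat g_1(x-j)^2.$$

Then $\phi_1\ge|\phi|$, and $\phi_1=\hat\psi_1$ for a test function $\psi_1$ supported in $(-\frac14,\frac14)$. Applying (3.1) to both $\psi$ and $\psi_1$ gives

$$|P(d;\psi)|\le|P(d;\psi_1)|+O(1).$$

By (2.1) and the large sieve, $\sum_{d\le4X}P(d;\psi_1)^2\ll X\sum|\lambda_{p,k}|^2\ll X$. $\square$

## 4. Proof of Proposition 1.2

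Choose a small $\delta_0>0$ such that all primes occurring in $P$ are at most $N=X^{6/11-\delta_0}$. Let $\eta>0$ be sufficiently small in terms of $\delta_0$. Expand $P(d)P(d+l)$ as a sum over primes $p$ and $q$.

For $p=q$, the summand has period $Qp\le X^{3/5}$, so only the zero frequency in Poisson summation matters. The sum of $\left(\frac{u(u+l)}p\right)$ over $u\bmod p$ is $p-1$ if $p\mid l$, and is $-1$ otherwise. These terms therefore contribute

$$\ll\frac X{\log^2X}\Big(1+\sum_{p\mid l}\frac{\log^2p}p\Big)\ll X\Big(\frac{\log\log X}{\log X}\Big)^2.$$

We show that the terms $p\ne q$ contribute $O(X^{1-\eta})$.

4.1. *The dual sum.* For $p\neq q$, Poisson summation modulo $Qpq$ gives

$$\sum_{d\equiv b\ (Q)}\Big(\frac dp\Big)\Big(\frac{d+l}q\Big)\Phi\Big(\frac dX\Big)=\frac{X\tau_1(p)\tau_1(q)}{Qpq}\sum_{r\ne0}\hat\Phi\Big(\frac{rX}{Qpq}\Big)\Big(\frac{rQq}p\Big)\Big(\frac{rQp}q\Big)e\Big(\frac{rb\,\overline{pq}}Q-\frac{rl\,\overline{Qp}}q\Big).$$

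Insert smooth dyadic partitions of unity, so that $p\asymp N_1$ and $q\asymp N_2$ with $N_1,N_2\ll N$. Up to a negligible error we may discard the frequencies exceeding

$$R=N_1N_2X^{\eta-1}$$

in absolute value. We may therefore assume that $R\gg1$. Then

$$N_1,N_2\gg X^{5/11},\qquad R\ll X^{1/11},\qquad|l|R=o(N_1^{1/3}).\tag{4.1}$$

Write the frequency as $r_0r$, where $r>0$ is coprime to $Q$ and every prime factor of $r_0$ divides $Q$. There are $(\log X)^{O(1)}$ choices of $r_0$. Fix one of them, localize smoothly to $r\asymp R_1\ll R/|r_0|$, and fix the classes of $r,p,q$ modulo $Q'$. By quadratic reciprocity, each resulting piece is $O(X|\Sigma|/N_1N_2)$, where

$$\Sigma=\sum_{r\equiv b_0}\ \sum_{q\equiv b_1}\log q\sum_{\substack{p\equiv b_2\\p\ne q}}\log p\,\Big(\frac{pq}r\Big)e\Big(\frac{ar\,\overline{Qp}}q\Big)W(r,p,q),\qquad a=-r_0l.$$

The congruences are to reduced classes modulo $Q'$. The weight $W$ is smooth and supported where $r\asymp R_1$, $p\asymp N_1$ and $q\asymp N_2$. All its derivatives with respect to $\log r$, $\log p$ and $\log q$ are $O(1)$. By (4.1), $q\nmid ar$.

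We shall prove that

$$\Sigma\ll X^{O(\eta)}\Big(RN^{11/6}+R^{3/4}(N_1N_2)^{1/2}N^{7/8}\Big).\tag{4.2}$$

This suffices. Indeed it gives

$$\frac{\Sigma}{N_1N_2}\ll X^{O(\eta)}\bigg(\frac{N^{11/6}}X+\Big(\frac{N^{11/6}}X\Big)^{3/4}\bigg),$$

and $N^{11/6}/X=X^{-11\delta_0/6}$.

Replace the sum over $p$ by a sum over integers $n$ coprime to $q$, weighted by $\Lambda(n)$. The error is $O(X^\eta RN^{3/2})$. Apply Vaughan's identity [7, Proposition 13.4] with both parameters equal to $N_1^{1/3}$. Write $n=m\nu$ with $\nu\asymp A$, $m\asymp M$ and $MA\asymp N_1$, and fix $m$ and $\nu$ modulo $Q'$. We obtain $O(\log^2X)$ sums of two kinds.

- *Type I:* $A\ll N_1^{1/3}$, and $m$ has coefficient $1$ or $\log m$.
- *Type II:* $N_1^{1/3}\ll A\ll N_1^{1/2}$.

All other coefficients are $O(X^\eta)$.

4.2. *The Type I sums.* Apply Poisson summation modulo $Q'rq$ to the variable $m\equiv b_3\pmod{Q'}$. By the Chinese remainder theorem, the complete sum at frequency $k$ is

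$$\sum_{\substack{m\bmod Q'rq\\m\equiv b_3\,(Q'),\ q\nmid m}}\Big(\frac mr\Big)e\Big(\frac{ar\,\overline{Q\nu m}}q+\frac{km}{Q'rq}\Big)=e\Big(\frac{kb_3\overline{rq}}{Q'}\Big)\Big(\frac{Q'q}r\Big)\tau_k(r)\,S\big(a\overline{Q\nu},\,k\overline{Q'};\,q\big).$$

In the last factor we have substituted $m\mapsto rm$ modulo $q$. This is what makes the Kloosterman sum independent of $r$.

The factor $\left(\frac qr\right)$ cancels against the one in $\Sigma$. The exponential and the symbol $\left(\frac{Q'}r\right)$ are constant on the class of $r$ modulo $Q'$. The complete sum is multiplied by $M/(Q'rq)$ and by a Fourier transform of the weight. This transform is smooth in $r$, with logarithmic derivatives $O(\log X)$, and it is negligible unless

$$|k|\le K=X^\eta R_1N_2/M.$$

For $k=0$ the Kloosterman sum equals $-1$, and the total contribution is $O(X^{O(\eta)}RN_1)$.

For $k\ne0$, we bound the Kloosterman sum by Weil's estimate and the sum over $r$ by Lemma 2.2. There are $O(KA)$ pairs $(k,\nu)$, and $O(X^\eta(KA)^{1/2})$ of them have $\delta(k\nu)=1$. The total is

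$$\ll X^{O(\eta)}N_2\cdot\frac M{R_1N_2}\cdot N_2^{1/2}R_1^{1/2}\Big(KA\,R_1^{1/2}+(KA)^{1/2}R_1\Big)\ll X^{O(\eta)}R\big(N_2^{3/2}A+N_2N_1^{1/2}\big).$$

Since $A\ll N^{1/3}$, this is $O(X^{O(\eta)}RN^{11/6})$, which is within (4.2).

4.3. *The Type II sums.* A Mellin transform in $n$ separates $m$ from $\nu$ in $W$, at bounded cost. It remains to bound

$$\Sigma_{II}=\sum_{r\asymp R_1}\ \sum_{\substack{q\asymp N_2,\ m\asymp M\\(q,Qm)=1}}\beta(r,q,m)\sum_{\substack{\nu\asymp A\\(\nu,q)=1}}\gamma_\nu\Big(\frac\nu r\Big)e\Big(\frac{ar\,\overline{Qm\nu}}q\Big),$$

where $r$ is odd and $\beta,\gamma\ll X^{O(\eta)}$. The symbol $\left(\frac{mq}r\right)$ has been absorbed into $\beta$.

Apply Cauchy's inequality in $(r,q,m)$. Then extend $q$ and $m$ to all integers with $(q,Qm)=1$, using a smooth majorant $V_1\ge0$. This gives $|\Sigma_{II}|^2\ll X^{O(\eta)}RMN_2\,\mathcal D$, where

$$\mathcal D=\sum_{r\asymp R_1}\sum_{\nu_1,\nu_2}\gamma_{\nu_1}\overline{\gamma_{\nu_2}}\Big(\frac{\nu_1\nu_2}r\Big)\sum_{\substack{q,m\\(q,Q\nu_1\nu_2m)=1}}V_1\Big(\frac q{N_2}\Big)V_1\Big(\frac mM\Big)e\Big(\frac{ar(\nu_2-\nu_1)\,\overline{Q\nu_1\nu_2m}}q\Big).$$

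The terms $\nu_1=\nu_2$ contribute $O(X^{O(\eta)}RAMN_2)$.

In the other terms put $n=|ar(\nu_2-\nu_1)|$ and $s=Q\nu_1\nu_2$, and treat the two signs by complex conjugation. By (4.1), both $n$ and $s$ are $O(A^2)$. The remaining Jacobi symbol does not involve $q$ or $m$, so it belongs to the coefficient $b_{n,s}$ in Lemma 2.3.

Given $s$, there are $O(X^\eta)$ pairs $(\nu_1,\nu_2)$, and $n$ then determines $r$. Thus $\sum|b_{n,s}|^2\ll X^{O(\eta)}RA^2$. With $C=N_2$ and $L\asymp A^2$, we have

$$CML^2+C^2ML+M^2L^2\ll N^2A^3+N^3A+N^2A^2\ll N^{7/2}.$$

By Lemma 2.3, the terms $\nu_1\ne\nu_2$ contribute $O(X^{O(\eta)}R^{1/2}AN^{7/4})$ to $\mathcal D$. Altogether,

$$|\Sigma_{II}|^2\ll X^{O(\eta)}\Big(\frac{R^2N_1^2N_2^2}A+R^{3/2}N_1N_2N^{7/4}\Big).$$

Since $A\gg N_1^{1/3}$, the first term in the parentheses is $O(R^2N^{11/3})$. This proves (4.2), and with it the proposition. $\square$

## 5. Proofs of Propositions 1.3 and 1.4

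5.1. *Proof of Proposition* 1.3. Expand $w$ in additive characters modulo $Q$, and use (2.1). It suffices to bound, for each $b$, the mean square over $x$ of

$$\sum_{p,k}\lambda_{p,k}H\Big(\frac kp\Big)e\Big(\frac{kx}p\Big),\qquad H(\alpha)=\sum_{l\in\mathcal H}e\Big(l\Big(\alpha+\frac bQ\Big)\Big).$$

By the large sieve, the primes $p\le X^{1/2}$ give

$$\ll\frac X{\log^2X}\sum_{Y<p\le X^{1/2}}\frac{\log^2p}{p^2}\sum_{0<k<p}\Big|H\Big(\frac kp\Big)\Big|^2.\tag{5.1}$$

The inner sum is at most $p\cdot\#\{(l,l')\in\mathcal H^2:l\equiv l'\ (\mathrm{mod}\ p)\}$. The pairs $l=l'$ contribute $O(Xh)$ to (5.1). Each other pair contributes $O(X(\log\log X/\log X)^2)$.

If $\mathcal H$ consists of consecutive integers, the inner sum is always $O(ph)$. For $p\ge h$ this follows from the bound just used. For $p<h$, the points $k/p+b/Q$ are $1/p$ apart and at distance at least $1/(pQ)$ from the integers, so summing geometric series gives $O(p^2)$. In this case (5.1) is $O(Xh)$.

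For a range $N<p\le2N$ with $X^{1/2}\le N\le X^\sigma$, two applications of the large sieve give

$$\ll(X+N^2)\,N^{-2}\sum_{p,k}|H(k/p)|^2\ll(X+N^2)^2N^{-2}h\ll N^2h.$$

Minkowski's inequality over the dyadic ranges completes the proof. $\square$

5.2. *The remainder in Proposition* 1.4. Put $f_x(u)=h^{-1}U((u-x)/h)$, so that $\hat f_x(\xi)=e(-x\xi)\hat U(h\xi)$. Let $\alpha$ run over the divisors of $\prod_{2<p\le Y}p$. Inclusion–exclusion and (2.2) give

$$T(x)=\sum_\alpha\frac{\mu(\alpha)}{\alpha^2}T_\alpha(x),\qquad T_\alpha(x)=\frac1{\log X}\sum_{k\ne0}(-1)^k\sum_{p>Y}\frac{\log p}p\Big(\frac kp\Big)\psi\Big(\frac{\log p}{\log X}\Big)\tilde f_x\Big(\frac k{2\alpha^2p}\Big).$$

Also $\sum_\alpha\mu(\alpha)/\alpha^2=2\rho$.

Since $h\ge X^{1/3}$, the primes $p\le X^{1/4}$ contribute negligibly. We may therefore replace $\psi$ by a smooth function supported in $[\frac15,\sigma]$, without changing $\int_1^\infty\psi$.

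Let $M_\alpha(x)$ be obtained from $T_\alpha(x)$ by keeping only the terms $k=\square$ and replacing the sum over primes by the corresponding integral. Define the signed measure

$$d\Delta_k(y)=\sum_{p>2}\Big(\frac kp\Big)(\log p)\,\delta_p-\mathbf 1_{k=\square}\,dy,$$

where $\delta_p$ is the unit mass at $p$. After a smooth dyadic partition, $|T_\alpha-M_\alpha|\ll\sum_{k,N}|E_{k,N}|$, where $N\ll X^\sigma$ and

$$E_{k,N}(x)=\frac1N\int V_{k,N}\Big(\frac yN\Big)e\Big(-\frac{kx}{2\alpha^2y}\Big)d\Delta_k(y),\qquad\|V_{k,N}\|\ll\Big(1+\frac{|k|h}N\Big)^{-2}.$$

Let $\omega$ be smooth, compactly supported in $(0,\infty)$, and equal to $1$ on $[\frac12,4]$. Put $u_k(v)=\omega(vN/X)e(-kv/2\alpha^2)$. For $x\in[X,2X]$, the exponential in $E_{k,N}$ equals $u_k(x/y)$. So on that interval $E_{k,N}$ agrees with a multiplicative convolution, whose Mellin transform is

$$\check u_k(t)\cdot\frac1N\int V_{k,N}\Big(\frac yN\Big)y^{it}\,d\Delta_k(y),\qquad\check u_k(t)=\int_0^\infty u_k(v)v^{it}\,\frac{dv}v.$$

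By Plancherel's theorem, $\int|\check u_k|^2dt\ll1$ and $\int t^2|\check u_k|^2dt\ll(|k|X)^2$. Plancherel's theorem again, with Lemma 2.1 and Hölder's inequality, now gives

$$\Big(\frac1X\int_X^{2X}|E_{k,N}|^2dx\Big)^{1/2}\ll N^{-1/2}(|k|X)^\varepsilon\Big(1+\frac{|k|h}N\Big)^{-2}.$$

Summing over $k$ and $N$, we find that $T_\alpha-M_\alpha$ has root mean square $O(X^{\sigma/2+\varepsilon}/h)$.

5.3. *The square frequencies.* It remains to evaluate

$$M_\alpha(x)=\frac1{\log X}\sum_{m\ge1}(-1)^m\int_0^\infty\psi\Big(\frac{\log y}{\log X}\Big)\tilde f_x\Big(\frac{m^2}{2\alpha^2y}\Big)\frac{dy}y.$$

For $0<\mathrm{Re}(s)<1$, the Mellin transform of $\tilde f_x$ is $\Gamma_1(s)\int f_x(u)u^{-s}du$, where

$$\Gamma_1(s)=(2\pi)^{-s}\Gamma(s)\big(\cos\tfrac{\pi s}2+\sin\tfrac{\pi s}2\big).$$

Put $\Psi(v)=\int\psi(u)e^{uv}du$ and

$$J(s)=s\Gamma_1(s)(2^{1-2s}-1)\zeta(2s)(2\alpha^2)^s\int f_x(u)\Big(\frac uX\Big)^{-s}du.$$

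Mellin inversion gives

$$M_\alpha(x)=\frac1{2\pi i}\int_{(3/4)}J(s)X^{-s}\Psi(s\log X)\,\frac{ds}s.$$

The function $J$ is holomorphic in $0\le\mathrm{Re}(s)\le\frac34$. There it satisfies $J(s)=-\frac12\int U+O(|s|(1+|s|)^2)$, uniformly in $x$ and $h$. Move to the line $\mathrm{Re}(s)=1/\log X$ and put $v=s\log X$. Since $\Psi$ decays rapidly on vertical lines,

$$M_\alpha(x)=-\frac12\int U\cdot\frac1{2\pi i}\int_{(1)}\Psi(v)e^{-v}\frac{dv}v+O\Big(\frac1{\log X}\Big)=-\frac12\int U\int_1^\infty\psi+O\Big(\frac1{\log X}\Big).$$

Summing over $\alpha$ proves Proposition 1.4. $\square$

## 6. Choosing the test function: proofs of Theorems 1 and 2

6.1. *The test function.* Put

$$I(g)=\int g^2-\frac12\iint_{|u-v|<1}g(u)g(v)\,du\,dv.$$

If $g$ is even, $\int g=1$ and $\psi=g*g$, then $I(g)=\psi(0)-\frac12+\int_1^\infty\psi$. The minimization of $I$ is known; see [8, Appendix A] for $\sigma=2$ and [6] for smaller support. The form $I$ is the one attached to the symplectic density of Katz and Sarnak [9]. We verify what we need.

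LEMMA 6.1. *For $0<\sigma\le2$ and $\varepsilon>0$, there is a test function $g$ supported in $(-\frac\sigma2,\frac\sigma2)$ with $\int g=1$ and $\frac12I(g)\le1-\kappa(\sigma)+\varepsilon$.*

*Proof.* Define $g_0$ on $[-\frac\sigma2,\frac\sigma2]$ by $g_0=1$ if $\sigma\le1$, and otherwise by

$$g_0(u)=\cos\Big(\frac12\max\Big(|u|,1-\frac\sigma2\Big)+\frac{\pi-1}4\Big).$$

In the second case $g_0'(u)=-\frac12g_0(1-u)$ for $1-\frac\sigma2<u<\frac\sigma2$. So in both cases the function $g_0(u)-\frac12\int_{|u-v|<1}g_0(v)\,dv$ is constant on the interval, and equal to $g_0(0)-\frac12\int g_0$.

Direct integration gives $\int g_0=\sigma^*g_0(0)$. Therefore

$$\frac{I(g_0)}{2(\int g_0)^2}=\frac1{2\sigma^*}-\frac14=1-\kappa(\sigma).$$

Normalize $g_0$ and approximate it in $L^2$ by test functions. $\square$

6.2. *Support at most $1$.* Take $g$ from Lemma 6.1 with $\frac12\le\sigma\le1$, and put $\psi=g*g$ and $h=|\mathcal H|$. Let

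$$\mathcal M(x)=\sum_{l\in\mathcal H}w(x+l),\qquad B(x)=\mathcal M(x)-\mathcal N(x+\mathcal H).$$

Every integer counted by $B(x)$ is divisible by $p^2$ for some $p>Y$. Hence $\sum_{X\le x\le2X}B(x)\le3Xh/Y$, and so

$$B(x)\le h/\sqrt Y\quad\text{for all but at most }3X/\sqrt Y\text{ values of }x.\tag{6.1}$$

Multiply Proposition 1.1(i) by $w(d)$ and sum over $d\in x+\mathcal H$. This gives

$$\mathcal N^*(x+\mathcal H)\ge\big(\kappa(\sigma)-\varepsilon-o(1)\big)\mathcal M(x)-B(x)+\tfrac12S_{\mathcal H}(x).\tag{6.2}$$

First let $\sigma=(1+\theta)/2$. The support of $\psi$ lies strictly inside $(-\sigma,\sigma)$, while $h\ge X^\theta$ and $h\to\infty$. Proposition 1.3 therefore gives

$$\sum_{X\le x\le2X}S_{\mathcal H}(x)^2=o(Xh^2).\tag{6.3}$$

Suppose that $Y\ge\varepsilon^{-2}$. By (6.1), (6.2) and Chebyshev's inequality, the bound of Theorem 2 holds with $O(\varepsilon)$ in place of $\varepsilon$, apart from at most $(3/\sqrt Y+o(1))X$ values of $x$. Since $Y$ and $\varepsilon$ are arbitrary, Theorem 2 follows.

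For $\mathcal H=\{1,\dots,h\}$ we have $\mathcal M(x)=\rho h+O(1)$, and $\rho$ decreases to $4/\pi^2$ as $Y\to\infty$. With (6.1), this gives the count of admissible integers quoted after Theorem 1. It also proves Theorem 1 when $\sigma=(1+\theta)/2$.

Now let $\sigma=\frac6{11}$ and $\mathcal H=\{1,\dots,h\}$. It again suffices to prove (6.3). Divide $\mathcal H$ into blocks of consecutive integers with lengths in $[H,2H]$, where $H=\min(h,\lfloor\frac12X^{1/20}\rfloor)$.

For one block $\mathcal B$, majorize the sum over $x$ by a fixed smooth function of $x/X$ supported in $[\frac12,3]$, and open the square. Use Proposition 1.1(ii) for equal shifts and Proposition 1.2 for unequal ones. We obtain

$$\sum_{X\le x\le2X}S_{\mathcal B}(x)^2\ll XH+XH^2\Big(\frac{\log\log X}{\log X}\Big)^2=o(XH^2),$$

uniformly in $\mathcal B$. Minkowski's inequality over the blocks gives (6.3).

6.3. *Completion of the proof of Theorem* 1. In the remaining case $\sigma=2\theta$ and $\theta>\frac13$. Take $g$ from Lemma 6.1 and put $\psi=g*g$. Choose $U$ as in Proposition 1.4 with $U\ge\mathbf 1_{[0,1]}$ and $\int U\le1+\varepsilon$.

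Multiply Proposition 1.1(i) by $w(d)U((d-x)/h)$ and sum over $d$. This gives

$$\sum_{x<d\le x+h}z(d)\le\frac h2\Big(\rho\big(\psi(0)-\tfrac12\big)\int U-T(x)+o(1)\Big).$$

The support of $\psi$ lies strictly inside $(-2\theta,2\theta)$. By Proposition 1.4, outside a set of $x$ of measure $o(X)$, the right side equals

$$\frac{\rho h}2\Big(I(g)\int U+o(1)\Big)\le\rho h\big(1-\kappa(\sigma)+O(\varepsilon)\big).$$

The left side depends only on $\lfloor x\rfloor$, so the bound holds for all but $o(X)$ integers $x$. Subtract it from $\mathcal N((x,x+h])=\rho h-B(x)+O(1)$, and use (6.1) as before. This proves Theorem 1. $\square$

6.4. *Proof of Corollary* 1.5. Use (6.2) with $\sigma=\frac12$, $\varepsilon=\frac1{20}$ and $\mathcal H=\{1,\dots,h\}$, where $h\le X$ is large. If $(x,x+h]$ contains no $d_n$, then $|S_{\mathcal H}(x)|\ge h/50$ or $B(x)\ge h/50$.

By the last sentence of Proposition 1.3, the first alternative holds for $O(X/h)$ integers $x\in[X,2X]$.

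For the second, fix $Y$ large. The primes $Y<p\le h$ contribute at most $h/Y+\pi(h)<h/100$ to $B(x)$. The primes $p>h$ contribute at most $3X$ to $\sum_xB(x)$. So the second alternative also holds for $O(X/h)$ values of $x$.

Thus, for every $1\le h\le X$, only $O(X/h)$ of the intervals $(x,x+h]$ with $x\in[X,2X]$ contain no $d_n$. Taking $h=X$ shows that $d_{n+1}\le3d_n$ for large $n$.

A gap with $d_n\in[X,\frac32X]$ and length in $[8h,16h)$ produces $h$ such empty intervals. There are therefore $O(X/h^2)$ of these gaps. Summing $h^\gamma X/h^2$ over dyadic $h$, and then over a geometric sequence of values of $X$, proves the corollary. $\square$
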